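\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\ee{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the probability that a random Tur\'an sum is ever negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the random completely multiplicative function. We show that the probability that $\sum_{n\le x}f(n)/n$ is negative for some $x$ lies between $10^{-7.04\cdot10^{11}}$ and $10^{-7\cdot10^{11}}$. The previous upper bound, due to Angelo and Xu, was $10^{-45}$. We also show that the probability that the first negative truncation occurs at $x$ is either $0$ or $2^{-(1+o(1))\pi(x)}$, and that the truncation at a given large $x$ is negative with probability at most $\exp(-x^{1-10^{-10}})$.
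\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ be the Liouville function and put
\[T(x)=\sum_{n\le x}\frac{\lambda(n)}{n}.\]
Tur\'an \cite{Turan} showed that the positivity of $T$ would imply the Riemann hypothesis. Haselgrove \cite{Has} proved that $T$ does take negative values, and Borwein, Ferguson and Mossinghoff \cite{BFM} located the first one at
\[N_0=72\,185\,376\,951\,205.\]

Angelo and Xu \cite{AX} studied a random version of the problem. Choose the signs $f(p)=\pm1$ independently and uniformly, extend $f$ completely multiplicatively, and put
\[L_f(x)=\sum_{n\le x}\frac{f(n)}{n}\qquad(x\ge1).\]
This sum never vanishes, since for $x\ge2$ the largest prime up to $x$ divides just one denominator. They proved that the probability of $L_f$ ever being negative is at most $10^{-45}$. They also noted that it is at least $2^{-\pi(N_0)}$, because $f$ may agree with $\lambda$ up to $N_0$. Our main result is that this lower bound is nearly the truth.

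\begin{theorem}\label{thm:all}
For the random completely multiplicative function $f$,
\[2^{-\pi(N_0)}\le \P\big(L_f(x)<0\text{ for some }x\big)\le 2^{-0.996\,\pi(N_0)}.\]
In particular, this probability lies between $10^{-7.04\cdot10^{11}}$ and $10^{-7\cdot10^{11}}$.
\end{theorem}

The same phenomenon holds asymptotically. Let $\tau(f)$ be the least integer $x$ with $L_f(x)<0$, and let $\tau(f)=\infty$ if there is none.

\begin{theorem}\label{thm:first}
As $x\to\infty$,
\[\P(x\le\tau(f)<\infty)\le 2^{-(1+o(1))\pi(x)}.\]
Consequently $\P(\tau(f)=x)$ is either $0$ or $2^{-(1+o(1))\pi(x)}$.
\end{theorem}

Finally we consider a single truncation, with no condition on the earlier ones. Angelo and Xu proved that $\P(L_f(x)<0)\ll\exp(-x^{c/\log\log x})$. This was improved by Kerr and Klurman \cite{KK} and by Kucheriaviy \cite{Kuch}. Klurman and Mangerel \cite{KM} then obtained $O(\exp(-x^\beta))$ for an unspecified $\beta>0$.

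\begin{theorem}\label{thm:large}
For all large $x$ we have $\P(L_f(x)<0)\le\exp(-x^{1-10^{-10}})$.
\end{theorem}

\begin{remark}
A construction of Granville and Soundararajan \cite{GS07} gives $\P(L_f(x)<0)\ge2^{-\pi(x)}$ for large $x$. The exponent in Theorem~\ref{thm:large} is therefore within $10^{-10}$ of the best possible. We do not determine its exact value. Nor do we prove that $\tau$ takes infinitely many values.
\end{remark}

\subsection*{Notation}
We write $F^+=\max(F,0)$ and $F^-=\max(-F,0)$. The symbol $*$ denotes Dirichlet convolution for arithmetic functions, and additive convolution on $\R$ or $\T=\R/\Z$. The largest prime factor of $n$ is $P(n)$, with $P(1)=1$. All $O$ and $o$ estimates are uniform in $f$. The prime number theorem is used with its classical error term. If $Y$ counts the heads in $n$ fair tosses and $0\le\theta\le1/2$, we use the standard bound
\begin{equation}\label{eq:binom}
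\P(Y\le\theta n)\le2^{-(1-H(\theta))n},
\end{equation}
where $H(\theta)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$ is the binary entropy.

\section{Truncations at all values: Proof of Theorem~\ref{thm:all}}
Angelo and Xu dispose of the range $x<N_0$ by writing $f$ as the convolution of $\lambda$ with a nonnegative function \cite[Proposition 2.1]{AX}. We use their decomposition for every $x$, together with the classical logarithmic weighting of Chebyshev and Wirsing. This shows that a negative truncation forces a certain nonnegative sum over primes to be small (Proposition~\ref{prop:reduce}). How small depends only on the negative part of $T$, which we bound in Proposition~\ref{prop:small}. The outcome is that $f(p)=-1$ for nearly all primes up to some point beyond $N_0$.

Define
\[E(z)=T^-(z)\log z+2\sum_{d\le z}\frac{\Lambda(d)}{d}\,T^-(z/d).\]

\begin{proposition}\label{prop:reduce}
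Let $f$ be completely multiplicative with values $\pm1$. If $L_f(x)<0$ for some $x$, then there is a real $z\ge N_0$ such that
\[\sum_{\substack{p\le z\\ f(p)=1}}\frac{2\log p}{p}\,T^+(z/p)\le E(z).\]
\end{proposition}

\begin{proposition}\label{prop:small}
We have $E(z)\le9.2\cdot10^{-5}$ for $N_0\le z\le10^{14}$, and $E(z)\le10^{-2}$ for all $z\ge N_0$. Moreover
\begin{equation}\label{eq:eps}
\int_1^\infty T^-(u)\frac{du}{u}\le\ee_0:=1.3\cdot10^{-5}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We need two numerical facts. The first is Dusart's estimate \cite[Theorem 5.1]{Dus}
\[\Big|\pi(x)-\frac{x}{\log x}\Big(1+\frac1{\log x}+\frac2{\log^2x}\Big)\Big|\le\frac{7.32\,x}{\log^4x}\qquad(x\ge4\cdot10^9).\]
It gives $2.336\cdot10^{12}<\pi(N_0)<2.338\cdot10^{12}$, and $x/\log x\le\pi(x)\le1.05x/\log x$ for $x\ge7\cdot10^{10}$. The second is that
\begin{equation}\label{eq:table}
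uT(u)\ge\tfrac12\qquad(1\le u\le1000).
\end{equation}
This is a direct computation at the integers. (Equality holds at $3$, and the least value of $T$ on $[100,1000]$ is $T(293)=0.0051\ldots$.)

For an integer $N\ge N_0$, let $\Pi_N$ be the number of primes in $(N/1000,N]$, and let $Y_N$ be the number of these with $f(p)=1$. Since $\log N\le1.28\log(N/1000)$, we have $\Pi_N\ge0.9986\,\pi(N)$.

Suppose that some truncation is negative. Take $z$ from Proposition~\ref{prop:reduce} and put $N=\lfloor z\rfloor$. For $N/1000<p\le N$, \eqref{eq:table} gives $T(z/p)=T(N/p)\ge p/(2N)$. Hence
\[Y_N\le\frac{N\,E(z)}{\log(N/1000)}\le1.28\,E(z)\pi(N)\le1.3\,E(z)\,\Pi_N.\]
By Proposition~\ref{prop:small}, either $N<10^{14}$ and $Y_N\le1.2\cdot10^{-4}\,\Pi_N$, or $N\ge10^{14}$ and $Y_N\le0.013\,\Pi_N$. We have $H(1.2\cdot10^{-4})<0.0018$ and $H(0.013)<0.101$. So \eqref{eq:binom} and the union bound show that the probability of a negative truncation is at most
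\[10^{14}\cdot2^{-0.9968\,\pi(N_0)}+\sum_{N\ge10^{14}}2^{-0.89\,\pi(N)}.\]
In the last sum $2^{-0.09\pi(N)}\le N^{-2}$, and $0.8\,\pi(N)\ge0.8\cdot3.1\cdot10^{12}>\pi(N_0)$. The sum is thus less than $2^{-\pi(N_0)}$, and the total is less than $2^{-0.996\pi(N_0)}$.

The lower bound was explained in the introduction. The decimal bounds follow from the estimate for $\pi(N_0)$.
\end{proof}

\subsection{Reduction to a sum over primes}
Put $g=f*\mu^2$, so that $f=g*\lambda$. The Euler factor of $g$ is $(1+p^{-s})/(1-p^{-s})$ if $f(p)=1$, and is $1$ otherwise. Thus $g\ge0$ and $g\log=g*\Lambda_g$, where
\[\Lambda_g(d)=\begin{cases}2\log p&\text{if $d=p^j$ with $j$ odd and $f(p)=1$},\\0&\text{otherwise}.\end{cases}\]
In particular $0\le\Lambda_g\le2\Lambda$. From $f=g*\lambda$ we get
\begin{equation}\label{eq:conv}
L_f(x)=\sum_{n\le x}\frac{g(n)}{n}\,T(x/n).
\end{equation}
Multiplying by $\log x=\log(x/n)+\log n$ and using $g\log=g*\Lambda_g$ gives
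\begin{equation}\label{eq:W}
L_f(x)\log x=\sum_{n\le x}\frac{g(n)}{n}\,W(x/n),
\end{equation}
where
\[W(z)=T(z)\log z+\sum_{d\le z}\frac{\Lambda_g(d)}{d}\,T(z/d).\]

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
If $L_f(x)<0$, then by \eqref{eq:W} there is a $z\ge1$ with $W(z)<0$. Since $T>0$ on $[1,N_0)$, we must have $z\ge N_0$. Now write $T=T^+-T^-$ in the definition of $W(z)$. In the positive part keep only the terms with $d$ prime, and in the negative part use $\Lambda_g\le2\Lambda$.
\end{proof}

\subsection{The negative part of Tur\'an's sum}
Let $M(w)=\sum_{n\le w}\mu(n)$ and $m(w)=\sum_{n\le w}\mu(n)/n$. We quote three unconditional, computer-assisted estimates:
\begin{align}
|m(w)|&\le\sqrt{2/w}&&(1\le w\le10^{14}),\label{eq:m1}\\
|m(w)|&\le\frac{3}{\pi\cdot10^{10}}+\frac{11.39}{\sqrt w}&&(w\ge1),\label{eq:m2}\\
|M(w)|&\le33.56\,w(\log w)\,e^{-\sqrt{(\log w)/5.56}}&&(\log w\ge4589.2).\label{eq:m3}
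\end{align}
The first two are in Chirre and Helfgott \cite[Lemma 6.7 and Corollary 1.3]{CH}. The third is due to Lee and Leong \cite[Theorem 1.1]{LL}.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
For $t\ge2\cdot10^4$ the function $33.56\,t^5e^{-\sqrt{t/5.56}}$ is decreasing and less than $1$. So for $\log w\ge2\cdot10^4$, \eqref{eq:m3} gives $|M(w)|\le w(\log w)^{-4}$, and then
\[|m(w)|=\Big|\frac{M(w)}w-\int_w^\infty\frac{M(v)}{v^2}\,dv\Big|\le(\log w)^{-3}.\]
Define a nonincreasing function $r$ by $r(w)=10^{-10}$ for $\log w\le2\cdot10^4$, and $r(w)=(\log w)^{-3}$ otherwise. Then $\int_1^\infty r(w)\,dw/w<2.01\cdot10^{-6}$. Combining the last display with \eqref{eq:m1} and \eqref{eq:m2}, we get for all $w\ge1$
\begin{equation}\label{eq:m4}
|m(w)|\le\frac{\min\big(11.39,\ \sqrt2+10\cdot\mathbf 1_{w>10^{14}}\big)}{\sqrt w}+r(w).
\end{equation}

Since $\lambda$ is the convolution of $\mu$ with the indicator function of the squares,
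\begin{equation}\label{eq:Tm}
T(u)=\sum_{d\le\sqrt u}\frac{m(u/d^2)}{d^2}.
\end{equation}
A term $C/\sqrt w$ in a bound for $|m(w)|$ contributes at most $C\ell(u)$ to \eqref{eq:Tm}, where $\ell(u)=(1+\frac12\log u)/\sqrt u$. The function $\ell$ is decreasing, and
\[\ell(N_0)<2\cdot10^{-6},\qquad\int_{N_0}^\infty\ell(u)\frac{du}u=\frac{4+\log N_0}{\sqrt{N_0}}<4.23\cdot10^{-6}.\]
Recall that $T^-$ vanishes below $N_0$. Inserting \eqref{eq:m4} into \eqref{eq:Tm} and integrating gives
\[\int_1^\infty T^-(u)\frac{du}u\le\sqrt2\cdot4.23\cdot10^{-6}+\zeta(2)\Big(\int_{10^{14}}^\infty\frac{10\,dw}{w^{3/2}}+2.01\cdot10^{-6}\Big)<\ee_0.\]

If $N_0\le z\le10^{14}$, then $z<2N_0$, so the sum in $E(z)$ vanishes. By \eqref{eq:m1} we get $E(z)\le\sqrt2\,\ell(N_0)\log10^{14}<9.2\cdot10^{-5}$.

For the general bound, let $u\ge N_0$. Splitting at $d=u^{1/4}$ shows that
\[\sum_{d\le\sqrt u}\frac{r(u/d^2)}{d^2}\le\zeta(2)r(\sqrt u)+2\cdot10^{-10}u^{-1/4}\le2r(\sqrt u).\]
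Hence $|T(u)|\le b(u):=11.39\,\ell(u)+2r(\sqrt u)$. On $[N_0,\infty)$ the function $b$ is decreasing, and
\[b(N_0)<3\cdot10^{-5},\qquad b(u)\log u<10^{-3},\qquad\int_{N_0}^\infty b(u)\frac{du}u<6\cdot10^{-5}.\]
Partial summation with Mertens' bound $|\sum_{d\le v}\Lambda(d)/d-\log v|\le2$ gives
\[\sum_{d\le z/N_0}\frac{\Lambda(d)}d\,b(z/d)\le\int_{N_0}^\infty b(u)\frac{du}u+4b(N_0)<2\cdot10^{-4}.\]
Therefore $E(z)<10^{-3}+4\cdot10^{-4}<10^{-2}$.
\end{proof}

\section{The first negative truncation: Proof of Theorem~\ref{thm:first}}
If $\tau(f)=x$, then all earlier truncations are positive. So every large prime $p\le x$ with $f(p)=1$ makes a positive contribution to $L_f(x)$. We show that there is almost no room for such contributions.

\begin{proposition}\label{prop:first}
If $\tau(f)=x$, then $\sum_{d\le x}\frac{\Lambda_g(d)}dL_f(x/d)=o(1)$ as $x\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
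Fix an integer $U\ge2$, and suppose that $\tau(f)=x>U$. Every term of the sum in Proposition~\ref{prop:first} is nonnegative. For $1\le u\le U$, the number $L_f(u)$ is a positive rational with denominator dividing $U!$, so it is at least $1/U!$. If $Y$ counts the primes in $(x/U,x]$ with $f(p)=1$, it follows that
\[\frac{2\log(x/U)}{x\,U!}\,Y=o(1).\]
Thus $Y=o(\pi(x))$, and \eqref{eq:binom} gives $\P(\tau(f)=x)\le2^{-(1-1/U+o(1))\pi(x)}$. Since $U$ is arbitrary, $\P(\tau(f)=x)\le2^{-(1+o(1))\pi(x)}$.

Summing over the integers from $x$ onwards gives the first assertion, because $\sum_N2^{-\delta\pi(N)}$ converges for every $\delta>0$. The event $\tau(f)=x$ depends only on the primes up to $x$. If it is nonempty, its probability is therefore at least $2^{-\pi(x)}$.
\end{proof}

To prove the proposition we use the Lipschitz estimate for mean values \cite[Corollary 3]{GS03} in the following weak form. For fixed $B>1$, and uniformly for multiplicative $f$ with values in $[-1,1]$,
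\begin{equation}\label{eq:lip}
\frac1t\sum_{n\le t}f(n)=\frac1x\sum_{n\le x}f(n)+o(1)\qquad(x/B\le t\le Bx).
\end{equation}
The cited result compares the absolute values of the two means. For real $f$ these may be removed, because the mean has jumps of size $O(1/t)$.

\begin{lemma}\label{lem:flat}
Fix $A>1$. If $\tau(f)=x$, then $L_f(t)=o(1)$ uniformly for $x/A\le t\le x$.
\end{lemma}

\begin{proof}
Let $c=x^{-1}\sum_{n\le x}f(n)$ and fix $B\ge\max(A,2)$. We have $|L_f(x)|\le1/x$. So \eqref{eq:lip} and partial summation give
\[L_f(t)=c\log(t/x)+o(1)\qquad(x/B\le t\le Bx).\]
Since $L_f(x/2)>0$, we get $c\le o(1)$. On the other hand $L_f(t)\ge-1$ for all $t$, because $0\le\sum_{n\le t}(1*f)(n)\le tL_f(t)+t$. Taking $t=Bx$ gives $c\ge-1/\log B-o(1)$. As $B$ is arbitrary, $c=o(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
We have $f\log=f*(f\Lambda)$ and $f\Lambda=\Lambda_g+\lambda\Lambda$. Hence
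\[L_f(x)\log x=\sum_{d\le x}\frac{\Lambda_g(d)}dL_f(x/d)+\sum_{n\le x}\frac{f(n)}nD(x/n),\]
where $D(u)=\log u+\sum_{d\le u}\lambda(d)\Lambda(d)/d$. The left side is $o(1)$, so it suffices to show that the last sum is $o(1)$.

By the prime number theorem, $D(u)=c_0+O((\log2u)^{-2})$ for a constant $c_0$. Replacing $D$ by $D-c_0$ changes the sum by $c_0L_f(x)=o(1)$. After this change, the terms with $n\le x/A$ contribute $O(1/\log A)$ for fixed $A\ge2$. The terms with $x/A<n\le x$ contribute $o(1)$, by Lemma~\ref{lem:flat} and partial summation, since $D$ has bounded variation on $[1,A]$. Now let $A\to\infty$.
\end{proof}

\section{Truncations at large values: Proof of Theorem~\ref{thm:large}}
The earlier truncations may now be negative, and we need to bound their total effect (Proposition~\ref{prop:mass}). The idea is that many primes with $f(p)=1$ smooth out the negative part of $T$ in \eqref{eq:conv}. We prove this on the circle by rearrangement (Lemma~\ref{lem:circle}), and transfer it to the line by almost periodicity (Lemma~\ref{lem:line}). Additive combinatorics is applied to related sieve questions in \cite{GKM}. The last step, in which we condition on the small primes and use the independence of the large ones, is as in \cite{KM}.

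Throughout this section
\[X=\log x,\qquad\eta=10^{-11},\qquad z=x^\eta,\qquad y=x^{1-9\eta},\]
and implied constants may depend on $\eta$. Put
\[G(t)=\sum_{n\le t}\frac{g(n)}n,\qquad Z=\sum_{P(n)\le z}\frac{g(n)}n\ge1.\]
The prime number theorem gives $T(u)\ll(\log2u)^{-3}$. Letting $s\to0^+$ in $\int_1^\infty T(u)u^{-1-s}du=\zeta(2+2s)/(s\zeta(1+s))$, we deduce that
\begin{equation}\label{eq:mean}
\int_1^uT(v)\frac{dv}v=\zeta(2)+O\big((\log2u)^{-2}\big).
\end{equation}

\begin{proposition}\label{prop:mass}
For every completely multiplicative $f$ with values $\pm1$,
\[\int_1^xL_f^-(t)\frac{dt}t\le(0.49+o(1))Z.\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Mertens' theorem gives $G(x)\ll Z$. Also
\[\sum_{P(n)\le z}\frac{g(n)\log n}n=Z\sum_{P(d)\le z}\frac{\Lambda_g(d)}d\le(2\log z+O(1))Z.\]
Since $x/y=z^9$, Markov's inequality gives $G(x/y)\ge(7/9-o(1))Z$.

Next, for $t\ge2$ we have
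\begin{equation}\label{eq:local}
\sum_{n\le t}\frac{g(n)}{n\log^2(2t/n)}\ll\frac{G(t)}{\log t}.
\end{equation}
To see this, multiply the left side by $\log t$, expand as in \eqref{eq:W}, and use Chebyshev's bound in the form $\sum_{d\le u}\Lambda(d)/(d\log^2(2u/d))\ll1$. Combining \eqref{eq:local} with \eqref{eq:conv}, \eqref{eq:W} and \eqref{eq:mean}, we obtain
\begin{gather}
L_f(t)\ll Z/X\qquad(\sqrt x\le t\le x),\label{eq:a}\\
\int_1^{x/y}L_f(t)\frac{dt}t=\zeta(2)G(x/y)+O(Z/X),\label{eq:b}\\
XL_f(x)=\sum_{d\le x}\frac{\Lambda_g(d)}dL_f(x/d)+O(Z/X).\notag
\end{gather}
The last formula implies
\[XL_f(x)\ge R+\sum_{y<p\le x}\frac{\log p}pL_f(x/p)-2\sum_{d\le x}\frac{\Lambda(d)}dL_f^-(x/d)-O(Z/X),\]
where
\[R=\sum_{y<p\le x}\frac{f(p)\log p}pL_f(x/p).\]
By \eqref{eq:a}, the terms with $d\le e^{\sqrt X}$ contribute $O(Z/\sqrt X)$. Both $L_f$ and $L_f^-$ have size and total variation $O(X)$ on $[1,x]$. So the prime number theorem lets us replace the sum over $d>e^{\sqrt X}$, and the sum over $p$ next to $R$, by integrals, with error $o(1)$. By \eqref{eq:b} and Proposition~\ref{prop:mass}, for large $x$,
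\[XL_f(x)\ge R+\big(\tfrac79\zeta(2)-0.98-o(1)\big)Z\ge R+\tfrac14.\]

Condition on $f(p)$ for $p\le y$. As $x/y<y$, this fixes the coefficient of each $f(p)$ in $R$. These coefficients are $O(X^2/p)$, so the sum of their squares is $O(X^4/y)$. Hoeffding's inequality gives $\P(R\le-1/4)\le\exp(-cy/X^4)$ for some $c>0$. Since $9\eta<10^{-10}$, the theorem follows.
\end{proof}

\subsection{Convolutions on the circle}
Call a function on $\T=[-\frac12,\frac12]$ \emph{symmetric decreasing} if it is a nonincreasing function of $|t|$. Convolutions of nonnegative functions of this kind are again symmetric decreasing. Let $\phi^*$ be the symmetric decreasing rearrangement of $\phi$, and let $S^*$ be the arc centred at $0$ with the same measure as $S$. The Riesz--Sobolev inequality on the circle \cite{Baer} states that, for measurable $S$ and nonnegative $\phi,\psi$,
\begin{equation}\label{eq:riesz}
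\int_S\phi*\psi\le\int_{S^*}\phi^**\psi^*.
\end{equation}

\begin{lemma}\label{lem:arcs}
Let $j\ge2$ and let $a_1,\dots,a_j:\T\to[0,1]$ be measurable. Let $b_i$ be the indicator function of the arc of length $\int a_i$ centred at $0$. Then
\[\min(a_1*\dots*a_j)\ge(b_1*\dots*b_j)(\tfrac12).\]
\end{lemma}

\begin{proof}
Write $\phi\prec\Phi$ if $\int_S\phi\le\int_{S^*}\Phi$ for all $S$. In that case, decomposing into level sets shows that $\int\phi^*\psi\le\int\Phi\psi$ for every symmetric decreasing $\psi\ge0$.

Clearly $a_i\prec b_i$. Suppose that $0\le\phi\prec\Phi$, with $\Phi\ge0$ symmetric decreasing. Then \eqref{eq:riesz} gives
\begin{align*}
\int_S\phi*a_i&\le\int\phi^*\cdot(a_i^**\mathbf 1_{S^*})\le\int\Phi\cdot(a_i^**\mathbf 1_{S^*})\\
&=\int a_i^*\cdot(\Phi*\mathbf 1_{S^*})\le\int b_i\cdot(\Phi*\mathbf 1_{S^*})=\int_{S^*}\Phi*b_i.
\end{align*}
By induction, $a_1*\dots*a_j\prec b_1*\dots*b_j$. These two functions are continuous and have the same integral. The lemma follows on taking $S$ to be the complement of an arc shrinking to any given point.
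\end{proof}

\begin{lemma}\label{lem:circle}
Let $\kappa=\kappa_1-\kappa_2$, where $\kappa_1,\kappa_2\in L^1(\T)$ are nonnegative, $\int\kappa_1\ge1/2$ and $\int\kappa_2\le\ee_0$. For any measurable $a_1,\dots,a_k:\T\to[0,1]$,
\[\|(\kappa*a_1*\dots*a_k)^-\|_1\le27\,\ee_0\,7^{-k}.\]
\end{lemma}

\begin{proof}
Put $u_i=7\int a_i$. The left side is at most $\ee_07^{-k}\prod u_i$. If the $u_i$ that exceed $1$ have sum less than $9$, then $\prod u_i\le\max_{j\in\mathbb N}(9/j)^j=27$, and we are done.

Otherwise we show that the convolution is nonnegative. After relabelling, $u_1,\dots,u_j>1$ and $u_1+\dots+u_j\ge9$ for some $2\le j\le9$. Multiplying the $a_i$ by constants in $(0,1]$ does not affect signs. So we may assume that $u_1,\dots,u_j\ge1$ and $u_1+\dots+u_j=9$. Let $\rho=a_1*\dots*a_j$. Bounding the factor with the largest integral by $1$, and applying the arithmetic-geometric mean inequality to the others, gives
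\[\max\rho\le\big(9/(7j)\big)^{j-1}.\]

On $\R$, the convolution of the indicator functions of $[-u_i/14,u_i/14]$, for $i\le j$, has support $[-9/14,9/14]$. The points $\pm1/2$ are at distance $1/7$ from the ends, and each interval has length at least $1/7$. The value at each of these points is therefore $7^{-(j-1)}/(j-1)!$. By Lemma~\ref{lem:arcs},
\[\min\rho\ge\frac{2\cdot7^{-(j-1)}}{(j-1)!}\ge\frac{2\max\rho}{(j-1)!\,(9/j)^{j-1}}\ge\frac{2\max\rho}{8!}.\]
Since $\ee_0<1/8!$, we get $\kappa*\rho\ge\frac12\min\rho-\ee_0\max\rho\ge0$. Convolving with the remaining $a_i$ preserves this.
\end{proof}

\subsection{Convolutions on the line}
Let $K(t)=T(e^t)$ for $t\ge0$, and $K(t)=0$ for $t<0$. Then $K\in L^1(\R)$, $K=1$ on $[0,\log2)$, and $\|K^-\|_1\le\ee_0$ by \eqref{eq:eps}.

\begin{lemma}\label{lem:line}
Fix $k\ge0$. Let $\nu$ be a measurable function supported on $[\eta X,X]$ with $0\le\nu(s)\le2/s$. Then, uniformly in $\nu$ as $X\to\infty$,
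\[\|(K*\nu^{*k})^-\|_1\le27\,\ee_0\Big(\frac27\log\frac1\eta\Big)^k+o(1).\]
\end{lemma}

\begin{proof}
The bound $\ee_0(2\log(1/\eta))^k$ is trivial, and it suffices for $k\le1$. Let $k\ge2$, put $\rho=\nu^{*k}$, and allow implied constants to depend on $k$. Fix $0<\theta<1$. Choose an integer $B\ge1$ such that $K_1=K\mathbf 1_{[0,B]}$ satisfies $\|K-K_1\|_1\le\theta$. Put $D=k+B$, and fix an integer $J\ge D/\theta$.

We first find an almost period of $\rho$, by Bogolyubov's method. Write $e(t)=e^{2\pi it}$ and $\hat\nu(\xi)=\int\nu(s)e(-\xi s)\,ds$. Then
\[|\hat\nu|\ll1,\qquad|\hat\nu'|\ll X,\qquad\int|\hat\nu|^2\ll1/X.\]
Fix $0<\alpha<1$, and take a maximal $1/X$-separated set of points $\xi_l$ at which $|\hat\nu|\ge\alpha$. Each $\xi_l$ is the centre of an interval of length $\gg\alpha/X$ on which $|\hat\nu|\ge\alpha/2$, and these intervals may be taken disjoint. So there are $O(\alpha^{-3})$ such points. By Dirichlet's theorem there is a positive integer $Q=O_\alpha(1)$ with every $Q\xi_l$ within $\alpha$ of an integer.

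For large $X$ it follows that $|\hat\nu(\xi)(1-e(Q\xi))|\ll\alpha$ for all $\xi$. Indeed, either $|\hat\nu(\xi)|<\alpha$, or $\xi$ is within $1/X$ of some $\xi_l$. The support of $\rho$ has length $O(X)$ and $k\ge2$, so Cauchy--Schwarz and Plancherel give
\[\|\rho(\cdot-Q)-\rho\|_1^2\ll X\int|\hat\nu(\xi)|^{2k}|1-e(Q\xi)|^2\,d\xi\ll\alpha^2.\]
Take $\alpha=\theta/J$, and let $\sigma=J^{-1}\sum_{0\le j<J}\delta_{jQ}$. Then $\|\rho*\sigma-\rho\|_1\ll\theta$, and hence
\begin{equation}\label{eq:avg}
\|(K*\rho)^-\|_1\le\|(K_1*\rho*\sigma)^-\|_1+O(\theta).
\end{equation}

We now pass to the circle. For $\phi\in L^1(\R)$ define $\tilde\phi(t)=Q\sum_{j\in\Z}\phi(Q(t+j))$ on $\T$. This operation preserves integrals and convolutions. Write $\nu=\sum_i\nu_i$, where $\nu_i=\nu\mathbf 1_{[iQ,(i+1)Q)}$ and $\eta X/Q-1<i\le X/Q$. Then $K_1*\rho$ is the sum, over all $k$-tuples of indices, of the functions
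\[F=K_1*\nu_{i_1}*\dots*\nu_{i_k}.\]
Each $F$ is supported in some interval $[t_0,t_0+DQ]$. On $(t_0+DQ,t_0+JQ)$ we have $(F*\sigma)(t)=J^{-1}\sum_{j\in\Z}F(t-jQ)$. The rest of the support of $F*\sigma$ lies in two intervals of length $DQ$, and on these $|F*\sigma|\le J^{-1}\sum_{j\in\Z}|F(\cdot-jQ)|$. Therefore
\[\|(F*\sigma)^-\|_1\le\|(\tilde F)^-\|_{L^1(\T)}+\frac{2D}J\|F\|_1.\]
We have $0\le\tilde\nu_i\le2/i$. Applying Lemma~\ref{lem:circle}, with $\kappa_1$ and $\kappa_2$ the periodizations of $K_1^+$ and $K_1^-$, gives
\[\|(\tilde F)^-\|_{L^1(\T)}\le27\,\ee_0\prod_{l=1}^k\frac2{7i_l}.\]
Now sum over the tuples. We have $\sum\|F\|_1\ll1$, and $\sum_i1/i=\log(1/\eta)+o(1)$ because $Q$ is bounded. With \eqref{eq:avg} this proves the claimed bound up to an error $O(\theta)$, and $\theta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Let $\gamma_1$ be the measure $\sum g(n)n^{-1}\delta_{\log n}$, summed over $n$ with $P(n)\le z$. Let $\gamma_2$ be the same sum over the $n$ whose prime factors all lie in $(z,x]$. By \eqref{eq:conv}, $L_f(e^t)=(K*\gamma_1*\gamma_2)(t)$ for $0\le t\le X$. Since $\gamma_1$ is a positive measure of mass $Z$,
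\begin{equation}\label{eq:gamma}
\int_1^xL_f^-(t)\frac{dt}t\le Z\,\|(K*\gamma_2)^-\|_1.
\end{equation}
The Euler product of $g$ shows that $\gamma_2=\sum_{k\ge0}\nu_0^{*k}/k!$, where
\[\nu_0=\sum_{\substack{z<p\le x\\f(p)=1}}\ \sum_{j\text{ odd}}\frac2{jp^j}\,\delta_{j\log p}.\]
This measure has mass $O(1)$, and the terms with $j\ge3$ have mass $o(1)$.

Divide $(\eta X,X]$ into intervals $I$ of equal length $\asymp1/X$. The prime number theorem gives $\sum_{\log p\in I}1/p=(1+o(1))\int_Ids/s$, uniformly in $I$. On $I$ put $\nu(s)=2a_I/s$, where $a_I\in[0,1]$ is the proportion of this sum that comes from primes with $f(p)=1$. Since translation is continuous in $L^1(\R)$, we get $\|K*\nu_0-K*\nu\|_1=o(1)$. Telescoping each power then gives
\[\Big\|K*\gamma_2-\sum_{k\ge0}\frac{K*\nu^{*k}}{k!}\Big\|_1=o(1).\]
We apply Lemma~\ref{lem:line} to each fixed $k$, and use the trivial bound $\ee_0(2\log(1/\eta))^k$ for the tail of the series. This yields
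\[\|(K*\gamma_2)^-\|_1\le27\,\ee_0\,\eta^{-2/7}+o(1).\]
As $27\cdot1.3\cdot10^{-5}\cdot10^{22/7}<0.49$, the proposition follows from \eqref{eq:gamma}.
\end{proof}

\end{document}
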